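\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{example}[thrm]{Example}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\conv}{conv}

\title[Deletion-contraction triangulations are far from flag]{Deletion-Contraction Triangulations of the Spanning Tree Polytope Are Far From Flag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Backman and Liu constructed a large family of regular unimodular triangulations of each matroid base polytope, and left open whether it contains a flag triangulation when the matroid is graphic. We show that it need not. For $n\geq 32$, no member of the family is flag for the complete graph $K_n$. Moreover, every member has a minimal nonface with $\Omega(\sqrt{n/\log n})$ vertices.
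\end{abstract}

\maketitle

\section{Introduction}

White conjectured that the toric ideal of a matroid is generated by quadrics \cite{White}, and Herzog and Hibi asked for a quadratic Gr\"obner basis \cite{HH}. The second question is one about triangulations: such a Gr\"obner basis exists exactly when the base polytope has a regular unimodular triangulation whose minimal nonfaces are all pairs \cite{Sturmfels,OH}. A triangulation of this kind is called quadratic. Positroids have one \cite{LP}. The Fano matroid does not, as was shown by De Loera--Ferroni--Morales--Rambau \cite{DFMR} and by Backman--Cheung--Laso\'n--Liu--Micha{\l}ek \cite{BCLLM}. The stronger form of White's conjecture, which allows only symmetric exchanges, was disproved by Larson \cite{Larson}.

These counterexamples are not graphic. Blasiak proved White's conjecture for graphic matroids \cite{Blasiak}, and it is conjectured in \cite{BCLLM} that all dyadic matroids, hence all graphic matroids, have quadratic triangulations. Ercan determined the largest possible degree of a reverse lexicographic Gr\"obner basis of a matroid of given rank, and it is attained by a graphic matroid with a suitable order of the variables \cite{Ercan}.

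Backman and Liu \cite{BL} gave a deletion-contraction procedure which produces regular unimodular triangulations of every matroid base polytope. It depends on an ordering of the ground set and on a generic affine functional at each node of a binary tree, so there are exponentially many parameters with which one might try to arrange flagness. In their final remark they describe an attempt with Larson and Payne to do so for spanning tree polytopes. They report that functionals with exponential coefficients do not suffice, and they leave the remaining choices open.

In this paper we rule out all choices. Whatever ordering and functionals are used, the resulting triangulation of the spanning tree polytope of $K_n$ has a minimal nonface with $\Omega(\sqrt{n/\log n})$ vertices (Theorem~\ref{main}). The construction therefore cannot give Gr\"obner bases of any fixed degree for graphic matroids, or for any class of matroids with arbitrarily large clique minors. The obstruction is created by the first deletion-contraction step, and it survives in every triangulation which refines that step (Theorem~\ref{general}).

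This falls short of the problems with which we began. We decide neither White's quadratic conjecture nor the question of Herzog and Hibi for graphic matroids. What we settle is whether the construction of \cite{BL} can answer the latter. See Remark~\ref{outlook}.

\section{Preliminaries}

Our references are \cite{Oxley} for matroids and \cite{DRS} for subdivisions. We write $[N]=\{1,\dots,N\}$ and identify a subset of a finite set $E$ with its indicator vector in $\bb R^E$. For $\ell\in\bb R^E$ and $T\subseteq E$ we put $\ell(T)=\sum_{f\in T}\ell(f)$. Graphs are connected and may have parallel edges.

\begin{definition}
The \emph{base polytope} $P_M$ of a matroid $M$ is the convex hull of its bases. The \emph{spanning tree polytope} $P_G$ of a graph $G$ is the base polytope of its cycle matroid $M(G)$.
\end{definition}

Requiring some elements to lie in a basis and forbidding others cuts out a face. In this way the base polytope of each minor of $M$ is a translate of a face of $P_M$. We will also need the following well-known faces.

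\begin{lem}\label{acyclic}
Let $G'$ be a spanning subgraph of $G$, with an acyclic orientation whose only sink is $\rho$. The sets which consist of one outgoing edge at each vertex other than $\rho$ are the vertices of a face of $P_G$. This face is a product of simplices.
\end{lem}

\begin{proof}
List the vertices as $\rho=z_0,z_1,z_2,\dots$ so that each edge of $G'$ points to an earlier vertex. Each set in the statement is a spanning tree. Every spanning tree has at most $h$ edges with both ends in $\{z_0,\dots,z_h\}$. A spanning tree contained in $G'$ attains all of these bounds if and only if it has exactly one edge leaving each $z_h$ with $h\geq 1$.
\end{proof}

All vertices of our subdivisions are vertices of the polytope being subdivided. We use the word \emph{cell} for a member of a subdivision of any dimension.

\begin{definition}
Let $g$ be a real function on the vertices of a polytope $P\subset\bb R^E$. The subdivision \emph{induced} by $g$ has one cell for each set of vertices which is the set of minimizers of $g+w$ for some linear functional $w$. The cell is the convex hull of that set.
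\end{definition}

Adding an affine function to $g$ does not change the subdivision. The cells contained in a face $F$ of $P$ form the subdivision of $F$ induced by the restriction of $g$. A sufficiently small perturbation of $g$ induces a refinement.

\begin{definition}
A set of vertices of $P$ is a \emph{face} of a triangulation $\mc T$ if it is the vertex set of a simplex of $\mc T$, and a \emph{nonface} otherwise. The triangulation is \emph{flag} if each minimal nonface has at most two elements.
\end{definition}

\begin{lem}\label{pyramid}
Suppose that a triangulation $\mc T$ refines a subdivision $\mc S$, and that some cell of $\mc S$ is a pyramid with base $Q$ and apex $y$. If $\sigma\subseteq Q$ is a face of $\mc T$, then so is $\sigma\cup\{y\}$.
\end{lem}

\begin{proof}
The face $\sigma$ belongs to a maximal simplex of the triangulation of the pyramid. This simplex has a vertex outside $Q$, and $y$ is the only candidate.
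\end{proof}

We now recall the construction of Backman and Liu. An affine functional on $\bb R^q$ is \emph{generic} if it is nonconstant on every nonzero subspace defined by equations of the form $\sum_{i\in S}x_i=0$. The line spanned by the difference of two standard basis vectors is such a subspace. Hence the coefficients of a generic functional are pairwise distinct.

\begin{definition}\label{dc}
Let $M$ be a matroid whose ground set has been identified with $[q]$. For each binary string $s$ of length $1\leq |s|\leq q-1$, choose an affine functional $\ell_s$ on $\bb R^{q-|s|}$, so that all differences $\ell_{s0}-\ell_{s1}$ (including the one with $s$ empty) are generic. Let $1\gg\epsilon_1\gg\dots\gg\epsilon_{q-1}>0$. The subdivision of $P_M$ induced by
\begin{equation}\label{heights}
x\longmapsto\sum_{k=1}^{q-1}\epsilon_k\,\ell_{x_1\cdots x_k}(x_{k+1},\dots,x_q)
\end{equation}
is a \emph{deletion-contraction triangulation}.
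\end{definition}

The main result of \cite{BL} is that this subdivision is indeed a unimodular triangulation. We allow the ordering and all of the functionals to depend on $M$. Only the first term of \eqref{heights} will matter to us.

\begin{definition}
Let $G$ be a graph with edge set $E$, let $e\in E$, and let $\ell\in\bb R^E$. We write $\mc S(e,\ell)$ for the subdivision of $P_G$ induced by
\[
g(T)=\begin{dcases*}
\ell(T) & if $e\in T$,\\
0 & if $e\notin T$.
\end{dcases*}
\]
\end{definition}

\section{An obstruction in the first step}

Our main result is the following.

\begin{thrm}\label{main}
Let $\mc T$ be a deletion-contraction triangulation of $P_{K_n}$. If $n\geq 32$, then $\mc T$ is not flag. If $D$ is a positive integer and
\[
n\geq 48D^2\lceil\log_2 2D\rceil,
\]
then $\mc T$ has a minimal nonface with at least $D+2$ vertices.
\end{thrm}

We first describe the idea. Deciding whether a set of trees lies in a cell of $\mc S(e,\ell)$ is a weighted matroid intersection problem, and as usual the obstructions are exchange cycles of negative weight \cite[Chapter 41]{Schrijver}. We will find a face of $P_{K_n}$ which is a product of $m$ simplices, and one negative cycle for each vertex $t$ of this face. A set of vertices supports the cycle belonging to $t$ when each coordinate of $t$ occurs in one of them. A maximal simplex of the face supports all of the cycles. It has too few vertices for every cycle to be supported by a small subset.

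\begin{proof}[Proof of Theorem~\ref{main}]
Let $e$ be the first edge in the ordering. Up to an affine function and a positive scalar, the first term of \eqref{heights} is $x_e$ times the linear part of $\ell_1-\ell_0$. Thus $\mc T$ refines $\mc S(e,\ell)$ for a vector $\ell$ whose entries on the edges other than $e$ are distinct. We will use nothing else about $\mc T$.

Fix integers $m,N\geq2$. Let $H$ be the graph with vertices $\rho$, $z$, $v_i$ and $p_{ij}$, where $i\in\bb Z/m$ and $j\in[N]$. It has two parallel edges $e$ and $e'$ joining $z$ to $\rho$, and the further edges
\[
a_{ij}=v_ip_{ij},\qquad b_i=v_i\rho,\qquad c_{ij}=p_{ij}\rho,\qquad d_{ij}=p_{ij}v_{i+1}.
\]
We direct $e$ and $e'$ toward $\rho$, and every other edge from the first vertex in its name to the second. The graph $H$ has $3mN+m+2$ edges. Call a weighting $\ell$ of $H$ \emph{increasing} if
\begin{equation}\label{order}
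\max\ell(a_{ij})<\min\ell(b_i),\qquad
\max\ell(b_i)<\min\ell(c_{ij}),\qquad
\max\ell(c_{ij})<\min\ell(d_{ij}).
\end{equation}

We have no control over the weights on $K_n$. The first lemma says that we can nevertheless find an increasing copy of $H$.

\begin{lem}\label{minor}
If $n\geq 2(3mN+m+2)$, then $P_{K_n}$ has a face which is a translate of $P_H$, and on which $\mc S(e,\ell)$ restricts to the subdivision defined by the edge $e$ of $H$ and an increasing weighting.
\end{lem}

\begin{proof}
Choose a matching $W$ in $K_n$ which contains $e$ and has $3mN+m+2$ edges. Label its edges by those of $H$ as follows. The edge $e$ keeps its name, and any one other edge is labeled $e'$. Sort the remaining edges by increasing weight, and give them first the labels $a_{ij}$, then $b_i$, then $c_{ij}$, and finally $d_{ij}$. Since the weights are distinct, \eqref{order} holds.

Assign the two ends of each edge of $W$ to the two ends of its label, and assign all unmatched vertices to $\rho$. This partitions the vertices of $K_n$ into nonempty sets indexed by the vertices of $H$. Choose a spanning tree on each of these sets, and let $Z$ be their union. As $H$ has no loops, $Z$ is disjoint from $W$. The spanning trees $T$ of $K_n$ with $Z\subseteq T\subseteq Z\cup W$ form a face, and $T\mapsto T\setminus Z$ identifies them with the spanning trees of $H$. On this face the two height functions differ by $\ell(Z)x_e$, which is linear.
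\end{proof}

From now on we work in $P_H$, with $\ell$ increasing and $\mc S=\mc S(e,\ell)$. For $u,t\in[N]^{\bb Z/m}$, define
\begin{align*}
X_u&=\{e\}\cup\{a_{iu_i}: i\in\bb Z/m\}\cup\{c_{ij}: i\in\bb Z/m,\ j\in[N]\},\\
Y_t&=\{e'\}\cup\{b_i,\,d_{it_i}: i\in\bb Z/m\}\cup\{c_{ij}: i\in\bb Z/m,\ j\neq t_i\}.
\end{align*}
These are spanning trees of $H$. By Lemma~\ref{acyclic}, the trees $X_u$ are the vertices of a face $F$ of $P_H$, which is a product of $m$ simplices with $N$ vertices each. We say that a set $U$ of tuples \emph{covers} $t$ if for every $i$ there is some $u\in U$ with $u_i=t_i$.

\begin{lem}\label{cover}
Let $\{X_u:u\in U\}$ be a nonempty face of $\mc T$. Then $\{Y_t\}\cup\{X_u:u\in U\}$ is a face of $\mc T$ if and only if $U$ does not cover $t$.
\end{lem}

\begin{proof}
Suppose that $U$ covers $t$. For each $i$ choose $u(i)\in U$ whose $i$-th coordinate is $t_i$. These tuples need not be distinct. Put
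\begin{align*}
X_i'&=(X_{u(i)}\setminus\{c_{it_i}\})\cup\{b_i\},\\
Y'&=(Y_t\setminus\{b_i:i\in\bb Z/m\})\cup\{c_{it_i}:i\in\bb Z/m\}.
\end{align*}
The set $X_i'$ is a spanning tree, because $a_{it_i}$, $b_i$ and $c_{it_i}$ form a triangle. The set $Y'$ is a spanning tree as well: it joins $z$ and every $p_{ij}$ to $\rho$, and it attaches $v_{i+1}$ to $p_{it_i}$ as a leaf. As vectors,
\begin{equation}\label{relation}
Y_t+\sum_iX_{u(i)}=Y'+\sum_iX_i'.
\end{equation}
The trees $Y_t$ and $Y'$ avoid $e$, so they have height zero. Hence the total height of the trees on the left exceeds that of the trees on the right by
\[
\sum_i\bigl(\ell(c_{it_i})-\ell(b_i)\bigr)>0.
\]
Both sides have $m+1$ terms, so there is no linear $w$ for which all trees on the left minimize $g+w$. They therefore lie in no common cell of $\mc S$, and in no common simplex of $\mc T$.

Now suppose that $U$ does not cover $t$, and choose $k$ with $u_k\neq t_k$ for all $u\in U$. Delete from $H$ all edges $d_{ij}$ with $j\neq t_i$. The only directed cycle that remains is
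\[
v_1\to p_{1t_1}\to v_2\to p_{2t_2}\to\dots\to v_m\to p_{mt_m}\to v_1.
\]
After deleting $a_{kt_k}$ too, we have an acyclic orientation whose only sink is $\rho$. Let $\Phi$ be the face of $P_H$ provided by Lemma~\ref{acyclic}. A vertex of $\Phi$ is obtained by choosing one remaining outgoing edge at each vertex other than $\rho$, and these choices are independent.

Using \eqref{order}, pick real numbers $\beta$ and $\delta$ with
\[
\max\ell(a_{ij})<\beta<\min\ell(b_i),\qquad \max\ell(c_{ij})<\delta<\min\ell(d_{ij}).
\]
Define $w(e')=0$ and
\[
w(a_{ij})=-\ell(a_{ij}),\qquad w(b_i)=-\beta,\qquad w(c_{ij})=-\ell(c_{ij}),\qquad w(d_{ij})=-\delta.
\]
The value $w(e)$ will be specified in a moment.

On the vertices of $\Phi$ which avoid $e$, the function $g+w$ equals $w$. The unique cheapest edge leaving $v_i$ is $b_i$, and the unique cheapest edge leaving $p_{it_i}$ is $d_{it_i}$. So among these vertices the only minimizer is $Y_t$.

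On the vertices of $\Phi$ which contain $e$, the function $g+w$ equals $\ell+w$. It vanishes on all edges $a_{ij}$ and $c_{ij}$, and it is positive on all edges $b_i$ and $d_{ij}$. Since $N\geq2$, each $v_i$ still has an outgoing edge $a_{ij}$. So among these vertices the minimizers are exactly the trees $X_u$ with $u_k\neq t_k$.

Choose $w(e)$ so that the two minimum values agree. Then
\[
\conv\bigl(\{Y_t\}\cup\{X_u:u_k\neq t_k\}\bigr)
\]
is a cell of the subdivision of $\Phi$, and hence a cell of $\mc S$. It is a pyramid with apex $Y_t$, because its other vertices satisfy $x_e=1$. Lemma~\ref{pyramid} completes the proof.
\end{proof}

We return to the proof of the theorem. Suppose that $m$, $N$ and $D$ satisfy
\begin{equation}\label{count}
n\geq 2(3mN+m+2)\qquad\text{and}\qquad \bigl(m(N-1)+1\bigr)^D D^m<N^m.
\end{equation}
Let $\{X_u:u\in V\}$ be a maximal face of the triangulation which $\mc T$ induces on $F$. Then $|V|=m(N-1)+1$. This simplex lies in no facet of $F$, so for all $i$ and $j$ some $u\in V$ has $u_i=j$. In other words, $V$ covers every tuple.

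A set of at most $D$ tuples covers at most $D^m$ tuples, and $V$ has at most $|V|^D$ nonempty subsets of size at most $D$. By \eqref{count}, some tuple $t$ is covered by none of these subsets. Let $U\subseteq V$ be minimal among the subsets which cover $t$, so that $|U|\geq D+1$. By Lemma~\ref{cover},
\[
\{Y_t\}\cup\{X_u:u\in U\}
\]
is a nonface, and removing any $X_u$ from it leaves a face. Removing $Y_t$ also leaves a face, since $U\subseteq V$. We have found a minimal nonface with at least $D+2$ vertices.

It remains to choose the parameters. For $D=1$ and $m=N=2$, the conditions \eqref{count} read $n\geq32$ and $3<4$. This proves the first assertion. For the second, let $\lambda=\lceil\log_22D\rceil$, and take $N=2D$ and $m=3D\lambda$. Since $\lambda\leq D$, we have
\[
m(N-1)+1<2mD\leq 6D^3<(2D)^3\leq 2^{m/D},
\]
which gives the second condition in \eqref{count}. The first holds because
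\[
2(3mN+m+2)=12mD+2m+4\leq16mD=48D^2\lambda\leq n.\qedhere
\]
\end{proof}

The argument did not use regularity, unimodularity, or any step of the recursion after the first. We record what it proves.

\begin{thrm}\label{general}
Let $e$ be an edge of $K_n$, and let $\ell$ take distinct values on the other edges. Suppose that $m,N\geq 2$ and $D\geq 1$ satisfy \eqref{count}. Then every triangulation of $P_{K_n}$ which refines $\mc S(e,\ell)$ has a minimal nonface with at least $D+2$ vertices.
\end{thrm}

\begin{proof}
This is the proof of Theorem~\ref{main} with its first paragraph omitted.
\end{proof}

In particular, one cannot repair the construction by triangulating the deletion $K_n\setminus e$ and the contraction $K_n/e$ in some other way. The conclusion holds even if both are given flag triangulations. Next we pass to other matroids.

\begin{cor}\label{minors}
Both conclusions of Theorem~\ref{main} hold for every deletion-contraction triangulation of $P_M$, whenever $M$ has $M(K_n)$ or its dual as a minor.
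\end{cor}

\begin{proof}
Consider the face of $P_M$ which corresponds to the minor. Let $e$ be the first element of the minor, and suppose that it occupies position $k$ in the ordering. On this face the string $s=x_1\cdots x_{k-1}$ is constant, so the first $k-1$ terms of \eqref{heights} are affine. Up to an affine function and a positive scalar, the $k$-th term is $x_e\ell(x)$, where $\ell$ is the linear part of $\ell_{s1}-\ell_{s0}$ restricted to the elements of the minor. Its coefficients on the elements other than $e$ are distinct. The later terms are a small perturbation.

If the minor is $M(K_n)$, the triangulation of the face therefore refines $\mc S(e,\ell)$. If it is the dual, apply the map $x\mapsto\mathbf 1-x$. The function $(1-x_e)\ell(\mathbf 1-x)$ differs from $x_e\ell(x)$ by an affine function, so we again obtain a refinement of $\mc S(e,\ell)$. In both cases Theorem~\ref{general} applies, with the parameters chosen in the proof of Theorem~\ref{main}. A minimal nonface of the triangulation of a face is a minimal nonface of the whole triangulation.
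\end{proof}

\begin{cor}\label{grobner}
Suppose that $M$ has $M(K_n)$ or its dual as a minor, where $n\geq48D^2\lceil\log_22D\rceil$. For every term order refining the weights \eqref{heights}, each Gr\"obner basis of the toric ideal of $M$ has an element of degree at least $D+2$.
\end{cor}

\begin{proof}
The triangulation is unimodular by \cite{BL}. The corresponding initial ideal is then its Stanley--Reisner ideal \cite[Theorem 8.3 and Corollary 8.9]{Sturmfels}, whose minimal generators are the minimal nonfaces. Now apply Corollary~\ref{minors}.
\end{proof}

\begin{example}\label{example}
Let $m=N=2$, so that $H$ has $8$ vertices and $16$ edges and $F$ is a square. Suppose that $\mc T$ uses the diagonal $\{X_{12},X_{21}\}$, and take $t=11$. Leaving out the edges $c_{12}$ and $c_{22}$, which lie in all six trees, the two sides of \eqref{relation} are
\begin{align*}
Y_{11}&=\{e',b_1,b_2,d_{11},d_{21}\}, & Y'&=\{e',c_{11},c_{21},d_{11},d_{21}\},\\
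X_{12}&=\{e,a_{11},a_{22},c_{11},c_{21}\}, & X_1'&=\{e,a_{11},a_{22},b_1,c_{21}\},\\
X_{21}&=\{e,a_{12},a_{21},c_{11},c_{21}\}, & X_2'&=\{e,a_{12},a_{21},c_{11},b_2\}.
\end{align*}
Any two trees in the left column span an edge of $\mc T$. The three do not span a triangle, because the right column has the same sum and smaller total height. If $\mc T$ uses the other diagonal, then $\{Y_{12},X_{11},X_{22}\}$ is a minimal nonface instead.
\end{example}

\begin{remark}\label{outlook}
By Blasiak's theorem, the relation \eqref{relation} is a consequence of quadratic relations, so our obstruction concerns the triangulation and not the toric ideal. It arises because the trees avoiding $e$ compete with the trees containing $e$ according to a single linear functional. This forces $Y_t$ to keep $b_i$ rather than trade it for $a_{it_i}$, whether or not it contains the next edge $d_{it_i}$ of the directed cycle. A height function which rewards a tree for containing consecutive edges of a path is not subject to our argument. We do not know whether one of this kind induces a quadratic triangulation of $P_{K_n}$.
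\end{remark}

\end{document}
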